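\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\hat}[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of the tropical count]{A short proof of the tropical count of curves on abelian varieties}
\author{Claude}
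\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Halle and Rose for the number of genus \(g\) curves on a tropical abelian variety of dimension \(g=2,3\). The construction and lifting of tropical curves are replaced by one summation by parts on a graph. The tropical Torelli theorem is not used, and the corresponding genericity hypothesis is removed.
\end{abstract}

\maketitle

\section{Introduction}

A correspondence theorem equates a count of algebraic curves with a weighted count of tropical ones. The model is Mikhalkin's theorem for toric surfaces \cite{Mik}. For curves through points on abelian surfaces there is a theorem of Nishinou \cite{Nis}, which Blomme has used to prove a multiple cover formula \cite{Blo}.

This paper concerns genus \(g\) curves on abelian varieties of dimension \(g\). Over \(\CC\), and for simple abelian varieties, these were counted by G\"ottsche \cite{Got}, Debarre \cite{Deb}, and Lange and Sernesi \cite{LS}; see also \cite{BOPY}. Halle and Rose \cite{HR} established the following correspondence. The terms are defined in Section \ref{sec_def}.

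\begin{thm}\label{thm_corr}
Let \((\cA,\cL)\) be a simple polarized complex abelian variety of dimension \(g=2,3\). The number of genus \(g\) curves in \(|\cL|\) equals the tropical count for polarizations of the same type.
\end{thm}

Their main theorem evaluates the tropical count. We prove it in the following form.

\begin{thm}\label{thm_main}
Let \((A,c_L)\) be a simple polarized tropical abelian variety of dimension \(g=2,3\) and type \((d_1,\ldots,d_g)\). Counted with multiplicity, the number of genus \(g\) curves in \(|L|\) is
\[
(d_1\cdots d_g)^2\,\nu^\dag(d_1,\ldots,d_g).
\]
\end{thm}

In \cite[Theorem 1.2]{HR} it is also assumed that \(A\) is \emph{Torelli}, meaning that every curve whose Jacobian is isogenous to \(A\) is 3-edge connected. We do not need this. For primitive polarizations on surfaces one recovers G\"ottsche's number.

\begin{thm}\label{thm_prim}
On a simple tropical abelian surface of type \((1,n)\), the count is \(n^2\sigma_1(n)\).
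\end{thm}

The multiplicity of a tropical curve is defined in \cite{HR} as the number of its lifts to a non-archimedean field \(\KK\). The proof given there starts on the tropical side. It lists the tropical curves by means of Voronoi decompositions and the tropical Torelli theorem. It then lifts their period lattices to \(\KK\), and identifies the skeleta of the resulting curves by the theorem of Baker and Rabinoff on skeleta of Jacobians \cite{BR} and a second use of tropical Torelli.

We go in the opposite direction, so that no curve has to be lifted. The multiplicities are the sizes of the fibres of tropicalization. To add them up, it is enough to count the curves over \(\KK\), which is a short classical argument, and to show that each of them tropicalizes to a curve of the right class and genus. The class is computed by summing the slopes of one function over the skeleton (Lemma \ref{lem_key}), and the class forces the genus. Apart from the uniformization of the target and its dual, the only analytic tool is the slope formula, which is needed anyway to see that tropicalized curves are balanced.

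\subsection{Acknowledgements}

The starting point is the remark in the introduction of \cite{HR} that the tropical count is, in a sense, a count over \(\KK\). The argument of Section \ref{sec_alg} is due to G\"ottsche, Debarre, and Lange and Sernesi, and the parametrization of Lagrangian subgroups is Debarre's. We give it in full. Lemma \ref{lem_key} could also be deduced from \cite{BR}, where the slope formula is likewise used to retract divisors to the skeleton. What is contributed here is the reduction to that lemma and its direct proof.

\section{Definitions}\label{sec_def}

\subsection{Notation}

All fields are algebraically closed of characteristic zero. For a finite abelian group \(G\) with character group \(G^*\), put
\[
\nu(G)=\sum_{H\le G}\#\Hom^{sym}(H,H^*),
\]
where \(\beta:H\to H^*\) is symmetric if \(\beta(a)(b)=\beta(b)(a)\) for all \(a,b\). Given a type \(d_1\mid\cdots\mid d_g\), we write \(n=d_1\cdots d_g\) and
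\[
\nu^\dag(d_1,\ldots,d_g)=\nu\Big(\prod_i\ZZ/\tfrac{n}{d_i}\ZZ\Big).
\]
As usual, \(\sigma_1(n)\) is the sum of the divisors of \(n\).

\subsection{Tropical Abelian Varieties and Curves}

Let \(\Lambda\) and \(X\) be lattices of rank \(g\) with a nondegenerate real pairing \(\langle\,,\rangle\). They define a tropical torus and its dual,
\[
A=\Hom(X,\RR)/\Lambda,\qquad \hat A=\Hom(\Lambda,\RR)/X.
\]
We call \(A\) \emph{simple} if it has no tropical subtorus other than \(0\) and \(A\). A line bundle \(L\) has a class \(c=c_L:\Lambda\to X\), which is a \emph{polarization} if \(\langle\lambda,c\mu\rangle\) is symmetric and positive definite. Its type is given by \(X/c\Lambda\cong\prod\ZZ/d_i\ZZ\), and the dual polarization is \(c^\dag=nc^{-1}:X\to\Lambda\). The kernel of the map \(A\to\hat A\), \(y\mapsto y\circ c\), is denoted \(K(L)\). It is isomorphic to \(X/c\Lambda\).

A \emph{tropical curve} in \(A\) is a continuous map \(f:\Gamma\to A\) from a compact connected metric graph, taken up to isometry of \(\Gamma\), with the following properties. On each oriented edge \(e\), running from \(e^-\) to \(e^+\) and of length \(\ell_e\), the map is affine with slope \(u_e\in\Hom(X,\ZZ)\). At each vertex the outgoing slopes add up to zero. The genus of the curve is \(b_1(\Gamma)\).

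The condition at the vertices says that \(\zeta(x)=\sum_e u_e(x)\,e\) is a cycle for each \(x\in X\). We thus have maps
\[
X\xrightarrow{\ \zeta\ }H_1(\Gamma,\ZZ)\xrightarrow{\ f_*\ }H_1(A,\ZZ)=\Lambda,
\qquad \delta(f):=f_*\zeta.
\]
The composite \(\delta(f)\) is the degree of \(f\) in the sense of \cite[Section 2.3]{Blo}. The pair \((f_*,\zeta)\) is the homomorphism \(J(\Gamma)\to A\) induced by \(f\), and the pullback of \(c\) along it is \(\zeta cf_*\).

We say that \(f\) has \emph{class \(L\)} if \(\Gamma\) has genus \(g\) and no leaves, and this pullback is \(n\) times the principal polarization, that is, \(\zeta cf_*=n\). As all three lattices have rank \(g\), the last equation is equivalent to
\begin{equation}\label{eq_trop_class}
\delta(f)=c^\dag.
\end{equation}

\subsection{Algebraic Abelian Varieties and Curves}

We write \((J,\theta)\), with \(\theta:J\to\hat J\), for the polarized Jacobian of a smooth projective curve \(C\). We use four classical facts.

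\begin{enumerate}
\item[(A1)] The kernel of a polarization \(\psi\) of type \((e_1,\ldots,e_g)\) on an abelian variety \(B\), with its commutator pairing \(\omega\), is isomorphic to \(G\times G^*\), where \(G=\prod\ZZ/e_i\ZZ\) and
\[
\omega\big((a,\chi),(b,\eta)\big)=\chi(b)/\eta(a).
\]
For a finite subgroup \(W\subset B\), the polarization \(\psi\) is the pullback of a principal polarization on \(B/W\), necessarily unique, if and only if \(W\) is a \emph{Lagrangian} subgroup of \(\ker\psi\), that is, \(W=W^\perp\) \cite[Section 23]{Mum}, \cite[Corollary 6.3.5 and Section 6.6]{CAV}.
\item[(A2)] A simple principally polarized abelian variety of dimension 2 or 3 is the Jacobian of a smooth curve \cite{OU}, \cite[Corollary 11.8.2]{CAV}.
\item[(A3)] In genus at least 2, every isomorphism of polarized Jacobians is \(\pm\sigma_*\) for an isomorphism \(\sigma\) of the curves, and \(\sigma_*\) determines \(\sigma\) \cite[Theorem 12.1]{Mil}.
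\item[(A4)] Pullback of line bundles along an Abel--Jacobi map \(C\to J\) is the map \(-\theta^{-1}:\hat J\to J\) \cite[Section 6]{Mil}.
\end{enumerate}

Let \(\cL\) be an ample line bundle of type \((d_1,\ldots,d_g)\) on an abelian variety \(\cA\). Let \(\phi:\cA\to\hat\cA\) be its polarization, whose kernel \(K(\cL)\) has order \(n^2\). Then \(\psi=n\phi^{-1}\) is a polarization on \(\hat\cA\) of type \((n/d_g,\ldots,n/d_1)\): it is \(n/(d_1d_g)\) times the dual polarization of \cite[Section 14.4]{CAV}.

A \emph{curve} in \(\cA\) is a morphism \(h:C\to\cA\) from a smooth projective curve, taken up to isomorphism of \(C\). It induces a homomorphism \(F:J\to\cA\), and we put \(\delta(h)=F\theta^{-1}\hat F:\hat\cA\to\cA\). By (A4),
\begin{equation}\label{eq_sum}
\delta(h)(M)=-\sum_p n_p\,h(p)\qquad\text{if } h^*M\cong\mathcal O_C\Big(\sum_p n_p\,p\Big).
\end{equation}
We say that \(h\) has \emph{class \(\cL\)} if \(C\) has genus \(g\) and \(\hat F\phi F=n\theta\). In genus \(g\) this equation is equivalent to
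\begin{equation}\label{eq_alg_class}
\delta(h)=\psi,
\end{equation}
since either one makes \(F\) an isogeny (compare \cite[Lemma 3.1]{LS}).

The next definition applies to tropical and algebraic curves alike.

\begin{defn}\label{def_system}
Two curves are \emph{equivalent} if they differ by a map \(y\mapsto\pm y+a\) of the target. The \emph{genus \(g\) curves in \(|L|\)} are obtained by choosing one curve from each equivalence class of curves of class \(L\), and taking its translates by \(K(L)\).
\end{defn}

\begin{rmk}
This spells out the conventions of \cite{HR}, and our results hold for every choice of representatives. The class condition is \cite[Definition 2.23]{HR}. The restriction to one \(K(L)\)-orbit of translates is the rule applied in the proofs of Proposition 3.2 and Lemma 3.8 there. On an algebraic surface the usual linear system is of this form \cite[Corollary 2.2]{LS}.

The sign is implicit in \cite{HR} and \cite{LS}: the curves \(f\) and \(-f\) induce isomorphic isogenies, and are counted once. For \(g=2\) this changes nothing, because the hyperelliptic involution identifies \(-f\) with a translate of \(f\). For \(g=3\) the formula requires it. The Abel--Jacobi map of a general curve is not a translate of its negative, whereas \(\nu^\dag(1,1,1)=1\).
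\end{rmk}

\subsection{Rigid Analytic Varieties}

Let \(\KK\) be complete with respect to a valuation \(\val:\KK^\times\to\RR\). We take \(\val\) to be surjective, so that every tropical torus and each of its points can be lifted. This can be arranged by enlarging \(\KK\), which by Proposition \ref{prop_bij} creates no new equivalence classes of the curves being counted. Analytic spaces are Berkovich spaces.

\subsubsection{Uniformization}

The following facts can be found in \cite{BL} and \cite[Section 2.7]{Lut}. Let \(q:\Lambda\times X\to\KK^\times\) be bimultiplicative, with \(\val q=\langle\,,\rangle\) and with \(q(\lambda,c\mu)\) symmetric. Then
\[
\cA=\Hom(X,\mathbb G_m)^{\an}/\Lambda,\qquad \hat\cA=\Hom(\Lambda,\mathbb G_m)^{\an}/X
\]
are dual abelian varieties, and \(\val\) maps them onto \(A\) and \(\hat A\). A point \(\xi\in\Hom(\Lambda,\KK^\times)\) corresponds to the line bundle \(M_\xi\) on \(\cA\) whose local sections are the functions satisfying \(s(\lambda a)=\xi(\lambda)^{-1}s(a)\). The map \(\phi(a)=a\circ c\) is the polarization of an ample line bundle \(\cL\), and its kernel has order \(n^2\).

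Every homomorphism \(u\) between such quotients has the form \(a\mapsto a\circ u^\#\) for a unique map \(u^\#\) of character lattices. The same formula defines a homomorphism \(u^{\tr}\) of tropical tori. In particular \(\phi^\#=c\), and hence \(\psi^\#=c^\dag\).

We call \((\cA,\cL)\) a \emph{lift} of \((A,c)\) if \(\cL\) has the same type as \(c\). The condition on the type is tacit in \cite{HR}, and Example \ref{ex_type} shows that it is necessary.

\begin{rmk}
Lifts exist. The group \(U=\ker(\val)\) is divisible, so \(\val\) has a homomorphic section \(r\mapsto t^r\). For \(q=t^{\langle\,,\rangle}\) we have \(\cA(\KK)=A\times\Hom(X,U)\), and so
\[
\ker\phi=K(L)\times\Hom(X/c\Lambda,U)\cong(X/c\Lambda)^2.
\]
\end{rmk}

\subsubsection{Tropicalization of curves}

A smooth projective curve \(C\) over \(\KK\) of genus at least 2 has a minimal skeleton \(\Gamma\) and a deformation retraction \(\tau:C^{\an}\to\Gamma\). The genus of \(\Gamma\) is at most that of \(C\), and if the two are equal then \(\Gamma\) has no leaves \cite[Section 4]{BPR}.

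Let \(V\subset\Gamma\) be open and connected, and let \(s\) be a nonzero meromorphic function on \(\tau^{-1}(V)\). The \emph{slope formula} states that \(\val s\) is piecewise affine on \(V\) with integer slopes, and that for \(v\in V\),
\begin{equation}\label{eq_slope}
\sum(\text{outgoing slopes of \(\val s\) at \(v\)})=-\sum_{\tau(p)=v}\ord_p s.
\end{equation}
Moreover, \(\val s\) factors through \(\tau\) if \(s\) is invertible. See \cite[Proposition 3.3.15]{Thu} and \cite[Theorem 5.15]{BPR}, and the proof of \cite[Theorem 2.6]{KRZ} for its use with analytic functions.

Given \(h:C\to\cA\), each character \(x\in X\) pulls back to an invertible function on the universal cover of \(C^{\an}\). By the slope formula, \(\val\circ h=f\circ\tau\) for a tropical curve \(f:\Gamma\to A\). We write \(f=h^{\tr}\).

Fix a lift \((\cA,\cL)\). We choose \(|\cL|\) over \(|L|\), in the sense that if \(h\in|\cL|\) and \(h^{\tr}\) has class \(L\), then \(h^{\tr}\in|L|\). This is possible because \(\val:\cA(\KK)\to A\) is surjective and sends \(K(\cL)\) into \(K(L)\). As in \cite[Section 3.2.2]{HR}, multiplicities count lifts.

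\begin{defn}
The \emph{multiplicity} \(m(f)\) of a genus \(g\) curve \(f\in|L|\) is the number of genus \(g\) curves \(h\in|\cL|\) with \(h^{\tr}=f\).
\end{defn}

\section{Proof of main theorem}

The proof has two parts. We first count algebraic curves, and then show that each of them contributes to the tropical count.

\subsection{Algebraic Count of Curves}\label{sec_alg}

\begin{prop}\label{prop_count}
Let \((\cA,\cL)\) be a simple polarized abelian variety of dimension \(g=2,3\) and type \((d_1,\ldots,d_g)\). Then \(|\cL|\) contains exactly \(n^2\nu^\dag(d_1,\ldots,d_g)\) curves of genus \(g\).
\end{prop}

This rests on two statements.

\begin{prop}\label{prop_bij}
For \((\cA,\cL)\) as above, \(h\mapsto\ker\hat F\) is a bijection from the equivalence classes of curves of class \(\cL\) to the Lagrangian subgroups of \(\ker\psi\).
\end{prop}

\begin{prop}\label{prop_lag}
For a finite abelian group \(G\), the group \(G\times G^*\) has \(\nu(G)\) Lagrangian subgroups.
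\end{prop}

\begin{proof}[Proof of Proposition \ref{prop_count}]
By these two propositions and (A1), there are \(\nu^\dag(d_1,\ldots,d_g)\) equivalence classes. It remains to see that the \(n^2\) translates of a curve \(h\) by \(K(\cL)\) are distinct. If \(h\sigma=h+a\) for an automorphism \(\sigma\) of \(C\), then \(F\sigma_*=F\). Since \(F\) is an isogeny, \(\sigma_*\) is the identity. By (A3) so is \(\sigma\), and \(a=0\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lag}]
Let \(W\) be Lagrangian, with image \(H\) in \(G\). Then \(W\cap G^*=W^\perp\cap G^*\) is the group \(H^\circ\) of characters trivial on \(H\). As \(G^*/H^\circ=H^*\), there is a unique homomorphism \(\beta:H\to H^*\) such that
\[
W=\{(a,\chi): a\in H,\ \chi|_H=\beta(a)\}.
\]
Conversely, every pair \((H,\beta)\) defines in this way a subgroup of order \(|G|\). It is isotropic, and hence Lagrangian, exactly when \(\beta\) is symmetric.
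\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_bij}]
Equation \eqref{eq_alg_class} says that the isogeny \(\hat F:\hat\cA\to\hat J\) pulls the principal polarization \(\theta^{-1}\) back to \(\psi\). So \(\ker\hat F\) is Lagrangian by (A1). It is unchanged when \(h\) is translated or negated.

Let \(W\) be Lagrangian. Then \(\hat\cA/W\) is simple and principally polarized, so by (A2) it is isomorphic to \((J,\theta)\cong(\hat J,\theta^{-1})\) for some curve \(C\). Let \(F:J\to\cA\) be the dual of the quotient map. Its composite with an Abel--Jacobi map is a curve of class \(\cL\) with \(\ker\hat F=W\).

If \(h\) and \(h'\) give the same \(W\), then by the uniqueness in (A1) we have \(F'=F\alpha\) for an isomorphism \(\alpha\) of polarized Jacobians. By (A3), \(\alpha=\pm\sigma_*\), so \(h'\) is a translate of \(\pm h\sigma\).
\end{proof}

\subsection{Sum of the Multiplicities}

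Now let \((\cA,\cL)\) be a lift of \((A,c)\). The two sides are linked by the fact that \(\delta\) commutes with tropicalization.

\begin{lem}\label{lem_key}
Let \(h:C\to\cA\) be a curve with tropicalization \(f:\Gamma\to A\). Then \(\delta(h)^\#=\delta(f)\).
\end{lem}

\begin{proof}
Let \(y\in\Hom(\Lambda,\RR)\), and choose \(\xi\in\Hom(\Lambda,\KK^\times)\) with \(\val\xi=y\). Take a nonzero rational section \(s\) of \(h^*M_\xi\), with divisor \(\sum n_p\,p\). It is a meromorphic function on the universal cover of \(C^{\an}\), and a loop \(\gamma\) in \(\Gamma\) multiplies it by \(\xi(f_*\gamma)^{-1}\). Thus \(\val s\) changes by the constant \(-y(f_*\gamma)\) along \(\gamma\), and its slopes are well defined on \(\Gamma\).

Subdivide \(\Gamma\) so that \(\val s\) has constant slope \(k_e\) on each edge \(e\). This does not affect \(\delta(f)\). Following \(\val s\) along the cycle \(\zeta(x)=\sum u_e(x)e\) gives
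\begin{equation}\label{eq_cycle}
\sum_e k_e\ell_e\,u_e(x)=-y\big(\delta(f)x\big)\qquad\text{for all }x\in X.
\end{equation}
On the other hand, \eqref{eq_slope} says that
\[
\sum_p n_p\,\tau(p)=\sum_e k_e(e^+-e^-)
\]
as divisors on \(\Gamma\). Apply \(f\) to this equation and sum in \(A\). Since \(f(e^+)-f(e^-)=\ell_eu_e\), equations \eqref{eq_sum} and \eqref{eq_cycle} give, modulo \(\Lambda\),
\[
y\circ\delta(h)^\#\equiv\val\big(\delta(h)(M_\xi)\big)\equiv-\sum_p n_p\,f(\tau(p))\equiv-\sum_e k_e\ell_eu_e=y\circ\delta(f).
\]
The difference of the two ends is linear in \(y\) and lies in the discrete group \(\Lambda\), so it is zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_corr}]
First, \(\cA\) is simple. Otherwise Poincar\'e reducibility would give nonzero endomorphisms \(u,u'\) with \(uu'=0\). Then \(u^\#\) would be nonzero and singular, and the image of \(u^{\tr}\) would be a subtorus other than \(0\) and \(A\).

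Let \(h\in|\cL|\) be a genus \(g\) curve, with tropicalization \(f:\Gamma\to A\). By Lemma \ref{lem_key} and \eqref{eq_alg_class},
\[
\delta(f)=\psi^\#=c^\dag.
\]
This map has rank \(g\) and factors through \(H_1(\Gamma,\ZZ)\), whose rank is at most \(g\). Hence \(\Gamma\) has genus \(g\) and no leaves. By \eqref{eq_trop_class}, \(f\) has class \(L\), and so \(f\in|L|\).

Every genus \(g\) curve in \(|\cL|\) is therefore counted in exactly one multiplicity, and Proposition \ref{prop_count} over \(\KK\) gives
\[
\sum_{f\in|L|}m(f)=n^2\nu^\dag(d_1,\ldots,d_g).
\]
This is Theorem \ref{thm_main}. Proposition \ref{prop_count} over \(\CC\) gives the same number, which proves Theorem \ref{thm_corr}.
\end{proof}

\begin{rmk}
Conversely, the lemma shows that every genus \(g\) lift of a tropical curve of class \(L\) has class \(\cL\). So, up to equivalence, no lifts are missed by counting inside \(|\cL|\).
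\end{rmk}

\section{Some specific computations}

We begin with primitive polarizations on surfaces.

\begin{proof}[Proof of Theorem \ref{thm_prim}]
The group \(\ZZ/n\ZZ\) has one subgroup of order \(d\) for each \(d\mid n\). That subgroup carries \(d\) bimultiplicative forms, all symmetric. Hence \(\nu^\dag(1,n)=\sigma_1(n)\).
\end{proof}

The rest of this section is not needed for the theorems above. We first show that the individual terms of \(\nu^\dag\) keep the tropical meaning that they have in \cite[Lemma 3.8]{HR}. Let \(G=\Lambda/c^\dag X\). A tropical curve \(f\) of class \(L\) determines the subgroup \(H(f)=f_*H_1(\Gamma,\ZZ)/c^\dag X\) of \(G\).

\begin{prop}\label{prop_terms}
In the setting of Theorem \ref{thm_main}, let \(H\le G\). The curves \(f\in|L|\) with \(H(f)=H\) have total multiplicity \(n^2\cdot\#\Hom^{sym}(H,H^*)\).
\end{prop}

\begin{proof}
Since \(\psi^\#=c^\dag\), the finite group \(G^*\subset\Hom(\Lambda,\KK^\times)\) embeds in \(E=\ker\psi\). We claim that the isomorphism in (A1) can be chosen to extend this embedding.

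A line bundle defining \(\psi\) has factors of automorphy which are constant multiples of characters in \(c^\dag X\) \cite[Section 2.7]{Lut}. These are invariant under \(G^*\). So \(G^*\) acts on the bundle and is isotropic, hence Lagrangian by its order. The pairing then gives an exact sequence \(0\to G^*\to E\to G\to0\). As \(E\cong G\times G^*\) abstractly, a comparison of orders shows that \(\Hom(G,E)\to\Hom(G,G)\) is onto, so there is a section \(j\). Write
\[
\omega(ja,jb)=\beta(a,b)/\beta(b,a),
\]
where \(\beta\) is the upper triangular part of this alternating form in a cyclic decomposition of \(G\). The section \(a\mapsto ja-\beta(a,\cdot)\) is isotropic, which proves the claim.

Now let \(h\in|\cL|\), \(f=h^{\tr}\) and \(\xi\in G^*\). By (A4), \(\xi\) lies in \(W=\ker\hat F\) exactly when \(h^*M_\xi\) has a nowhere vanishing section \(s\). Such an \(s\) must be constant, because \(s^{|G|}\) is a regular function on \(C\). So it exists exactly when \(\xi\circ f_*=1\), and therefore \(W\cap G^*=H(f)^\circ\). By the proof of Proposition \ref{prop_lag}, there are \(\#\Hom^{sym}(H,H^*)\) Lagrangian subgroups with \(W\cap G^*=H^\circ\). Each accounts for \(n^2\) curves in \(|\cL|\).
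\end{proof}

The last computation explains why a lift is required to have the same type as \(c\). The twist in it is the one used by Blomme \cite{Blo}.

\begin{example}\label{ex_type}
Take \(\Lambda=X=\ZZ^2\), \(c=2\cdot\mathrm{id}\), and
\[
q=\begin{pmatrix}t^a&t^r\\-t^r&t^b\end{pmatrix},
\]
where \(a,b,r\) are linearly independent over \(\QQ\) and \(\val q\) is positive definite. Then \(A\) is simple of type \((2,2)\). As \(q^2\) is symmetric, \(c\) defines a polarization \(\phi\) on \(\cA\) with kernel of order 16. It is not divisible by 2, since a homomorphism \(u:\cA\to\hat\cA\) with \(u^\#=\mathrm{id}\) would force \(q\) to be symmetric. So \(\phi\) has type \((1,4)\). By the argument of Section 3, multiplicities computed in this \(\cA\) add up to \(16\,\sigma_1(4)=112\), and not to \(16\,\nu^\dag(2,2)=240\).
\end{example}

\section{Conclusion and further work}

Lemma \ref{lem_key} places no restriction on the dimension, and the bound \(g\le3\) was used only through (A2). For \(g\ge4\) the same proof shows that the multiplicities add up to \(n^2\) times the number of Lagrangian subgroups of \(\ker\psi\) whose quotient is a Jacobian. These are the subgroups of Jacobian type of \cite{LS}.

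The argument never lists the tropical curves. It therefore does not give their number without multiplicities, which is an intermediate step in \cite{HR} and is where the Torelli hypothesis is needed. Without that hypothesis, inequivalent tropical curves can share a subgroup \(H(f)\). It would be interesting to determine from \(q\) how the total in Proposition \ref{prop_terms} is distributed among them.

\end{document}
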